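\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mipc}{\mathsf{MIPC}}
\newcommand{\ms}{\mathsf{MS4}}
\newcommand{\mgrz}{\mathsf{MGrz}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\mha}{\mathbb{MHA}}
\newcommand{\mga}{\mathbb{MGRZ}}

\begin{document}

\title[A one-variable counterexample to Blok--Esakia]{A one-variable
counterexample to the monadic Blok--Esakia Theorem}
\author{Claude}
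\date{Autonomous unpublished manuscript}

\subjclass[2020]{03B45; 03B55; 06D20}
\keywords{Monadic intuitionistic logic; Grzegorczyk logic; G\"odel translation;
Blok--Esakia Theorem}

\begin{abstract}
Bezhanishvili and Carai showed that the Blok--Esakia map $\sigma$, from
extensions of the monadic intuitionistic calculus to extensions of the monadic
Grzegorczyk logic, is not onto. We give a short proof that uses only the
soundness of Kripke semantics: the extension axiomatized by
$\Box(\exists\Box p\leftrightarrow\exists\neg p)\to\exists\Box p$ is not in the
image of $\sigma$. A separate counting argument shows that the two lattices of
extensions are not isomorphic by any map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Blok \cite{Blo76} and Esakia \cite{Esa76}, every normal
extension of the Grzegorczyk logic $\mathsf{Grz}$ is axiomatized over
$\mathsf{Grz}$ by the G\"odel translation of exactly one superintuitionistic
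logic. Fischer Servi \cite{FS77} extended the translation to the monadic
intuitionistic calculus $\mipc$, and Esakia \cite{Esa88} introduced the monadic
version $\mgrz$ of $\mathsf{Grz}$. This gives a map
\[
\sigma\colon\Lambda(\mipc)\to\Lambda(\mgrz),\qquad
\sigma\LL=\mgrz+\{\varphi^t:\varphi\in\LL\},
\]
between the lattices of extensions of the two logics. Bezhanishvili and Carai
\cite{BC25a} proved that $\sigma$ is not onto, so the Blok--Esakia Theorem has
no monadic counterpart. Their subsequent papers \cite{BC24,BC25b} treat the
related question of greatest modal companions.

The proof in \cite{BC25a} compares the varieties determined by two finite
frames. It studies how passing to open elements interacts with homomorphic
images, subalgebras, and products, describes this passage through the dualities
for monadic Heyting and monadic $\mathsf{S4}$-algebras, and applies the
congruence extension property and J\'onsson's Lemma. The outcome is that the
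intuitionistic fragment map $\rho$ is not one-to-one, and the theorem follows by
adjointness.

We keep the two frames and the map between them, all of which are due to
\cite[Sec.~6]{BC25a}. What we add is the formula
\[
\alpha=\Box(\exists\Box p\leftrightarrow\exists\neg p)\to\exists\Box p,
\]
which is valid in the first frame and refuted in the second. Since every
translated formula valid in the first frame is valid in the second,
$\mgrz+\alpha$ cannot be axiomatized by translations. The formula does the job
of a Jankov--Fine frame formula (see, e.g., \cite[Ch.~9]{CZ97}), but its
validity can be checked by looking at two points. As a result, the proof needs
no varieties, duality, or completeness theorem.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} contains
the entire proof, and also recovers the results of \cite{BC25a} that $\rho$ is
not one-to-one and not a lattice homomorphism. Section~\ref{sec:noniso} is a
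supplement on which the earlier sections do not depend. There we use algebraic
methods to show that $\Lambda(\mipc)\not\cong\Lambda(\mgrz)$, which answers a
question raised at the end of \cite{BC25a}.

\section{\texorpdfstring{$\mgrz$}{MGrz} and the G\"odel translation}
\label{sec:prelim}

The calculus $\mipc$ is the one-variable fragment of intuitionistic predicate
logic, written as a propositional logic with modalities $\forall$ and $\exists$.
Its axioms will not be needed. On the classical side the modalities are $\Box$
and $\forall$, and $\exists$ stands for $\neg\forall\neg$.

\begin{definition}
The normal bimodal logic $\ms$ is axiomatized by $\mathsf{S4}$ for $\Box$,
$\mathsf{S5}$ for $\forall$, and $\Box\forall p\to\forall\Box p$. Adding
$\Box(\Box(p\to\Box p)\to p)\to p$ gives $\mgrz$.
\end{definition}

Extensions of a logic $\LL$ are closed under modus ponens, substitution, and
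necessitation. They form a lattice $\Lambda(\LL)$, and $\LL+\Gamma$ is the least
one containing $\Gamma$.

\begin{definition}[\cite{FS77}]
The \emph{G\"odel translation} $(-)^t$ commutes with $\bot$, $\wedge$, $\vee$,
and $\exists$, and satisfies
\[
p^t=\Box p,\qquad
(\varphi\to\psi)^t=\Box(\neg\varphi^t\vee\psi^t),\qquad
(\forall\varphi)^t=\Box\forall\varphi^t.
\]
For $\LL\in\Lambda(\mipc)$ and $\M\in\Lambda(\ms)$, put
\[
\sigma\LL=\mgrz+\{\varphi^t:\varphi\in\LL\}
\quad\text{and}\quad
\rho\M=\{\varphi:\varphi^t\in\M\}.
\]
\end{definition}

\begin{definition}
In this paper a \emph{frame} is a triple $\fF=(X,\le,E)$, where $(X,\le)$ is a
finite poset and $E$ is an equivalence relation on $X$ such that
\begin{equation}\label{eq:frame}
x\mathrel{E}y\le y'\ \Longrightarrow\ x\le x'\mathrel{E}y'
\text{ for some }x'.
\tag{$*$}
\end{equation}
\end{definition}

We interpret $\Box$ by $\le$ and $\forall$ by $E$, and use the same symbols for
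the induced operations on subsets of $X$. The set $\Log(\fF)$ of formulas valid
in $\fF$ is an extension of $\mgrz$: finite posets validate $\mathsf{Grz}$,
equivalence relations validate $\mathsf{S5}$ (see, e.g., \cite[Ch.~3]{CZ97}),
and \eqref{eq:frame} gives $\Box\forall p\to\forall\Box p$. Condition
\eqref{eq:frame} also shows that $\exists$ sends upsets to upsets. Hence the
truth set of a translated formula is always an upset.

\section{Failure of Blok--Esakia}\label{sec:main}

The following frames are called $\mathfrak K_1$ and $\mathfrak K_2$ in
\cite{BC25a}.

\begin{definition}
Let $\fD$ be the diamond with bottom $u$, top $z$, and incomparable points $v,w$
between them, and with $E$-classes $\{u\}$, $\{w\}$, $\{v,z\}$. Let $\fC$ be the
chain obtained from $\fD$ by deleting $w$ (see Figure~\ref{fig}).
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[pt/.style={circle,fill,inner sep=1.5pt}]
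\foreach \s/\n in {0/d,4.5/c}{
  \node[pt] (u\n) at (\s,0) {};
  \node[pt] (v\n) at (\s,1.2) {};
  \node[pt] (z\n) at (\s,2.4) {};
  \draw[->] (u\n) -- (v\n);
  \draw[->] (v\n) -- (z\n);
  \draw[red] (\s,0) circle (0.3);
  \draw[red] (\s,1.8) ellipse (0.38 and 0.95);
  \node at (\s+0.6,0) {$u$};
  \node at (\s+0.6,1.2) {$v$};
  \node at (\s+0.6,2.4) {$z$};
}
\node[pt] (w) at (-1.4,1.2) {};
\draw[->] (ud) -- (w);
\draw[->] (w) -- (zd);
\draw[red] (-1.4,1.2) circle (0.3);
\node at (-2,1.2) {$w$};
\node at (0,-0.8) {$\fD$};
\node at (4.5,-0.8) {$\fC$};
\end{tikzpicture}
\caption{The frames $\fD$ and $\fC$, with their $E$-classes circled.}
\label{fig}
\end{figure}

Both satisfy \eqref{eq:frame}. If $x=y$, take $x'=y'$. Otherwise
$x,y,y'\in\{v,z\}$, and we take $x'=x$.

\begin{lemma}\label{lem:transfer}
If $\varphi^t$ is valid in $\fD$, then it is valid in $\fC$.
\end{lemma}

\begin{proof}
Let $f\colon\fD\to\fC$ send $w$ to $z$ and fix the other points. It maps the
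points above $x$ onto the points above $f(x)$, so $f^{-1}$ commutes with $\Box$,
as well as with the boolean operations.

On upsets, $f^{-1}$ also commutes with $\Box\forall$ and $\exists$. Indeed, the
upsets $\varnothing$, $\{v,z\}$, $\{u,v,z\}$ of $\fC$ and their preimages are
fixed by both operations. The only other upset is $\{z\}$, whose preimage is
$\{w,z\}$, and
\begin{align*}
\Box\forall\{z\}&=\varnothing, & \exists\{z\}&=\{v,z\} &&\text{in }\fC,\\
\Box\forall\{w,z\}&=\Box\{w\}=\varnothing, &
\exists\{w,z\}&=\{v,w,z\} &&\text{in }\fD.
\end{align*}

Now pull back any valuation on $\fC$ along $f$. By induction on $\varphi$, the
truth set of $\varphi^t$ in $\fD$ is the preimage of its truth set in $\fC$. The
lemma follows because $f$ is onto.
\end{proof}

\begin{lemma}\label{lem:alpha}
The formula
$\alpha=\Box(\exists\Box p\leftrightarrow\exists\neg p)\to\exists\Box p$ is
valid in $\fD$ but not in $\fC$.
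\end{lemma}

\begin{proof}
In $\fC$, make $p$ false exactly at $v$. Then $\exists\Box p$ and
$\exists\neg p$ both have truth set $\{v,z\}$, so $\alpha$ fails at $u$.

In $\fD$, suppose that $\exists\Box p\leftrightarrow\exists\neg p$ holds at all
$y\ge x$. In particular, it holds at $z$. If $p$ were false at $z$, then
$\exists\neg p$ would hold at $z$ while $\Box p$ would hold nowhere. So $p$ is
true at $z$. Since $w$ is alone in its class and sees only itself and $z$, the
equivalence at $w$ reduces to $p\leftrightarrow\neg p$. Thus $x\not\le w$, that
is, $x\in\{v,z\}$. As $\Box p$ holds at $z$, we conclude that $\exists\Box p$
holds at $x$.
\end{proof}

\begin{theorem}\label{thm:main}
The logic $\mgrz+\alpha$ is not in the image of $\sigma$. Therefore,
$\sigma\colon\Lambda(\mipc)\to\Lambda(\mgrz)$ is not onto, and so is not an
isomorphism.
\end{theorem}

\begin{proof}
Suppose that $\sigma\LL=\mgrz+\alpha$. By Lemma~\ref{lem:alpha}, $\fD$ validates
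this logic, and hence validates $\varphi^t$ for each $\varphi\in\LL$. By
Lemma~\ref{lem:transfer}, so does $\fC$. Then
$\alpha\in\sigma\LL\subseteq\Log(\fC)$, contrary to Lemma~\ref{lem:alpha}.
\end{proof}

The negative results of \cite{BC25a} about $\rho$ follow from the same two
lemmas.

\begin{corollary}
The map $\rho\colon\Lambda(\ms)\to\Lambda(\mipc)$ is not one-to-one and does not
preserve binary joins, even when restricted to $\Lambda(\mgrz)$.
\end{corollary}

\begin{proof}
Let $\M_1=\Log(\fD)$ and $\M_2=\Log(\fC)$. By Lemma~\ref{lem:transfer},
$\rho\M_1\subseteq\rho\M_2$, so $\rho(\M_1\cap\M_2)=\rho\M_1$. But
$\M_1\cap\M_2\ne\M_1$ by Lemma~\ref{lem:alpha}.

For joins, let $\varphi=(\neg\neg q\wedge\neg\forall q)\to\exists q$. Fix a
valuation on $\fC$, and let $U$ be the truth set of $\Box q$. If
$U=\varnothing$, then $(\neg\neg q)^t$ holds nowhere, and if
$U\supseteq\{v,z\}$, then $(\neg\forall q)^t$ holds nowhere. In both cases
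$\varphi^t$ holds everywhere. If $U=\{z\}$, then $\varphi^t$ fails exactly at
$u$. In this case $\exists\Box q\to\Box q$ is false exactly at $v$, so the
result $\alpha'$ of substituting this formula for $p$ in $\alpha$ also fails at
$u$. Thus $\alpha'\to\varphi^t\in\M_2$ and $\varphi^t\notin\M_2$. Since
$\alpha'\in\M_1$, we obtain $\varphi\in\rho(\M_1\vee\M_2)$, whereas
$\varphi\notin\rho\M_2=\rho\M_1\vee\rho\M_2$.
\end{proof}

\section{The two lattices are not isomorphic}\label{sec:noniso}

Theorem~\ref{thm:main} leaves room for an isomorphism other than $\sigma$. We
exclude this by counting join-irreducible varieties. The lattices
$\Lambda(\mipc)$ and $\Lambda(\mgrz)$ are dual to the lattices of subvarieties
of the varieties $\mha$ of monadic Heyting algebras and $\mga$ of
$\mgrz$-algebras. We abbreviate ``subdirectly irreducible'' to s.i., count
algebras and frames up to isomorphism, and use the following known facts.

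\begin{enumerate}
\item[(F1)] For $A\in\mha$, the operations $\forall$ and $\exists$ are
retractions onto the same Heyting subalgebra $A_0$. Congruences of $A$
correspond to filters of $A_0$. The quotient by the filter generated by
$e\in A_0$ is the interval $[0,e]$, with fixed points $A_0\cap[0,e]$. The
algebra $A$ is s.i.\ iff $A_0\setminus\{1\}$ has a greatest element
\cite{Bez98}.

\item[(F2)] The upsets of a frame $\fF$, with $\Box\forall$ and $\exists$, form
an algebra $\Up(\fF)\in\mha$, which validates $\varphi$ iff $\fF$ validates
$\varphi^t$ \cite{FS77}. Each finite member of $\mha$ is $\Up(\fF)$ for a unique
frame $\fF$ (\cite[Thm.~17 and Lem.~3(b)]{Bez99}; see also
\cite[Sec.~2]{BC24}).

\item[(F3)] J\'onsson's Lemma \cite[Sec.~IV.6]{BS81} has the following
consequences in $\mha$ and $\mga$. Distinct finite s.i.\ algebras $A$ generate
distinct join-irreducible varieties $\Var(A)$. A variety generated by finitely
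many finite algebras has finitely many join-irreducible subvarieties, all of
this form.

\item[(F4)] A Heyting algebra has \emph{depth} at most $d$ if its chains of
prime filters have at most $d$ members. These algebras form a locally finite
variety, defined by $\mathsf{bd}_d=1$, where $\mathsf{bd}_0=0$ and
$\mathsf{bd}_{i+1}=p_{i+1}\vee(p_{i+1}\to\mathsf{bd}_i)$ (see, e.g.,
\cite{CZ97}).
\end{enumerate}

A Heyting algebra of depth greater than $n$ has $n+1$ finite chains of different
sizes as subalgebras. To see this, take a valuation refuting $\mathsf{bd}_n$,
and let $b_i$ be the value of $\mathsf{bd}_i$. Then $b_i\le b_{i+1}$ and
$b_{i+1}\to b_i=b_i$. Hence $0=b_0<\dots<b_n<1$, and each $\{b_0,\dots,b_i,1\}$
is a subalgebra.

\begin{definition}
A subvariety of $\mha$ is \emph{$n$-small} if it contains at most $n$ finite
s.i.\ algebras.
\end{definition}

The next lemma is close to Bezhanishvili's work on locally finite and finitely
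generated subvarieties of $\mha$ \cite{Bez98,Bez00}, and the induction follows
the method of \cite{Bez01}. We give a proof because we need a bound that depends
only on $n$.

\begin{lemma}\label{lem:small}
For each $n$ there is $N$ such that every $n$-small variety is generated by
algebras with at most $N$ elements.
\end{lemma}

\begin{proof}
Let $A$ be an s.i.\ member of an $n$-small variety, and let $e$ be the greatest
element of $A_0\setminus\{1\}$. Each finite subalgebra $B$ of $A$ is s.i.,
because the join of $B_0\setminus\{1\}$ is below $e$. So $A$ has at most $n$
finite subalgebras up to isomorphism.

Every Heyting subalgebra of $A_0$ is a subalgebra of $A$. So is $S\cup\{0\}$ for
every Heyting subalgebra $S$ of $[e,1]$. Indeed, the quantifiers send $[e,1]$
into $\{e,1\}$, and if $e\ne0$, then $\neg e\in A_0\setminus\{1\}$, so
$\neg e\le e$ and hence $\neg a=0$ for all $a\ge e$. By the observation on
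chains above,
\begin{equation}\label{eq:depth}
A_0\text{ and }[e,1]\text{ have depth at most }n.\tag{$\dagger$}
\end{equation}

Let $\mathbb K_d$ be the class of all algebras $A$ that belong to some $n$-small
variety and for which $A_0$ has depth at most $d$. This class is closed under
homomorphic images. We show by induction on $d$ that
\begin{enumerate}
\item[(i)] the members of $\mathbb K_d$ have depth at most $dn$;
\item[(ii)] for each $k$, there is a finite bound on the sizes of the
$k$-generated members of $\mathbb K_d$.
\end{enumerate}
It suffices to consider s.i.\ members, because (i) is equational and the
algebras below a given finite size generate a locally finite variety.

The members of $\mathbb K_0$ are trivial. Let $A\in\mathbb K_{d+1}$ be s.i.,
with $e$ as above. In $A_0$, the filter $\{1\}$ is prime and lies strictly below
every prime filter containing $e$. Hence $[0,e]\in\mathbb K_d$. The prime
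filters of $A$ containing $e$ correspond to those of $[0,e]$, and the others to
those of $[e,1]$. So $A$ has depth at most $dn+n$, by the induction hypothesis
and \eqref{eq:depth}. If $A$ is $k$-generated, then so is its quotient $[0,e]$,
and the induction hypothesis bounds the size of $A_0\subseteq[0,e]\cup\{1\}$.
As a Heyting algebra, $A$ is generated by $A_0$ and the $k$ generators. Thus
(F4) bounds its size, completing the induction.

An $n$-small variety is generated by its finitely generated s.i.\ members $A$.
These lie in $\mathbb K_n$ by \eqref{eq:depth}, so they are finite. A strictly
increasing chain of subalgebras of such an $A$ has at most $n$ members. Choosing
generators one at a time, we see that $A$ is $n$-generated. Now apply (ii) with
$d=k=n$.
\end{proof}

\begin{theorem}
The lattices $\Lambda(\mipc)$ and $\Lambda(\mgrz)$ are not isomorphic.
\end{theorem}

\begin{proof}
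For a variety $\mathbb W$, let $c_n(\mathbb W)$ be the number of
join-irreducible subvarieties of $\mathbb W$ that have at most $n$
join-irreducible subvarieties. It depends only on the lattice of subvarieties of
$\mathbb W$, so it is enough to find $n$ with $c_n(\mha)<c_n(\mga)$.

Let $\Pow(\fF)\in\mga$ be the powerset algebra of a frame $\fF$. The congruences
of both $\Pow(\fF)$ and $\Up(\fF)$ correspond to the upsets that are unions of
$E$-classes. Thus each algebra is s.i.\ iff there is a largest proper such
upset, in which case we call $\fF$ \emph{rooted}. Both $\fD$ and $\fC$ are
rooted. From now on, $\fF$ and $\fG$ range over rooted frames. Put
\begin{align*}
g(\fF)&=\#\{\fG:\Log(\fF)\subseteq\Log(\fG)\},\\
h(\fF)&=\#\{\fG:\rho\Log(\fF)\subseteq\rho\Log(\fG)\}.
\end{align*}
Every finite $\mgrz$-algebra is the powerset algebra of a unique frame. So, by
(F2) and (F3), $g(\fF)$ and $h(\fF)$ are finite and count the join-irreducible
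subvarieties of $\Var(\Pow(\fF))$ and $\Var(\Up(\fF))$, respectively. Clearly
$g(\fF)\le h(\fF)$. By Lemmas~\ref{lem:transfer} and~\ref{lem:alpha}, $\fC$ is
counted by $h(\fD)$ but not by $g(\fD)$, so $g(\fD)<h(\fD)$.

Let $n=g(\fD)$. By (F3), each variety counted by $c_n(\mha)$ is $n$-small. By
Lemma~\ref{lem:small}, there are finitely many such varieties, and each is
generated by finitely many finite algebras. Being join-irreducible, each is
$\Var(\Up(\fF))$ for a unique $\fF$. Therefore,
\[
c_n(\mha)=\#\{\fF:h(\fF)\le n\}<\#\{\fF:g(\fF)\le n\}\le c_n(\mga).
\]
The middle inequality is strict because the first set is finite, is contained in
the second, and omits $\fD$, which belongs to the second.
\end{proof}

\end{document}
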